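\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}

\title{Lower Bounds on the Number of Triangles in\\ Arrangements of Pairwise Intersecting Pseudocircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felsner and Scheucher conjectured that every simple arrangement of $n\ge3$ pairwise intersecting pseudocircles has at least $n-1$ triangular cells, and they proved the lower bound $2n/3$.
We show that the numbers $p_3$ of triangles and $p_5$ of pentagons always satisfy $4p_3+p_5\ge 4n-4$.
We also extend the Felsner--Kriegel theorem on Euclidean pseudoline arrangements to curves that pairwise cross once or twice.
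As a consequence, the conjecture holds if there are at most three pentagons.
It also holds, and is tight, if some pseudocircle has a side in which every two of the others cross.
The general case remains open.
\end{abstract}

\section{Introduction}

A \emph{pseudocircle} is a simple closed curve on the sphere.
In this paper, an \emph{arrangement} is a set $\A$ of $n\ge2$ pseudocircles such that every two of them meet in exactly two points, where they cross, and no three have a common point.
An arrangement cuts the sphere into vertices, edges, and cells.
We write $p_k$ for the number of cells with $k$ edges, and call such cells \emph{digons}, \emph{triangles}, and \emph{pentagons} for $k=2,3,5$.
Triangles are the places where one pseudocircle can be moved over a crossing of two others.
Thus, $p_3$ counts the local changes that keep all pairs intersecting.

If there are no digons, then every pseudocircle has two triangles on each of its sides, and hence $p_3\ge 4n/3$~\cite{SH}.
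Digons spoil this argument: a pseudocircle that pokes through an edge of a triangle turns the triangle into a pentagon.
For arrangements with digons, Felsner and Scheucher proved $p_3\ge 2n/3$ and proposed the following.

\begin{conjecture}[\cite{FS}]\label{conj}
Every arrangement of $n\ge3$ pseudocircles has at least $n-1$ triangles.
\end{conjecture}

\paragraph{Results}
We do not settle Conjecture~\ref{conj} in full, and we do not improve the bound $2n/3$ in the worst case.
We prove two inequalities that apply to arbitrary arrangements.
Each of them gives the conjectured bound on a class of arrangements in which digons are allowed.
The first shows that only pentagons can cause a shortage of triangles.

\begin{theorem}\label{thm:pentagons}
Every arrangement of $n\ge3$ pseudocircles satisfies
\[
4p_3+p_5\ \ge\ 4n-4 .
\]
In particular, Conjecture~\ref{conj} holds if $p_5\le3$.
\end{theorem}

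For the second inequality, we say that a closed topological disk $D$ \emph{opens} $\A$ if
\begin{itemize}
\item the boundary of $D$ avoids the vertices and crosses the pseudocircles transversally,
\item every pseudocircle either misses $D$ or meets it in a single arc, and
\item every two pseudocircles cross at least once outside $D$.
\end{itemize}

\begin{theorem}\label{thm:disk}
If a disk $D$ opens an arrangement and meets $m\ge2$ of its pseudocircles, then at least $m-2$ triangles are disjoint from $D$.
\end{theorem}

\begin{corollary}\label{cor:side}
Let $\A$ be an arrangement of $n\ge3$ pseudocircles.
Suppose that some $a\in\A$ has a side in which every two other pseudocircles cross.
Then this side contains at least $n-1$ triangles.
For every $n\ge3$, there is such an arrangement with $p_3=n-1$.
\end{corollary}

If $a$ separates the two crossings of every other pair, then Corollary~\ref{cor:side} applies to both sides of $a$ and gives $p_3\ge 2n-2$.

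\paragraph{Cells and curvature}
The \emph{sides} of a pseudocircle are the two closed disks that it bounds.
An arrangement is connected, and the four cells around a vertex are distinct.
Hence, every cell $C$ is bounded by a cycle, whose length we denote by $|C|$.
We call $4-|C|$ the \emph{curvature} of $C$.
With $V$ vertices there are $2V$ edges and $V+2$ cells, so
\begin{equation}\label{eq:euler}
\sum_C (4-|C|)=8 .
\end{equation}

\paragraph{Related work}
Levi~\cite{Levi} showed that a simple projective arrangement of $n\ge 4$ pseudolines has at least $n$ triangles.
Felsner and Kriegel~\cite{FK} proved the bound $n-2$ for simple Euclidean arrangements.
Gr\"unbaum~\cite{Gr} conjectured that digon-free arrangements of pseudocircles have at least $2n-4$ triangles.
This was disproved by Felsner and Scheucher~\cite{FS}.
Felsner, Roch, and Scheucher~\cite{FRS} then showed that the bound $\lceil 4n/3\rceil$ of Snoeyink and Hershberger~\cite{SH} is attained for every $n\ge6$.
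Ackerman, Dam\'asdi, Keszegh, Pinchasi, and Raffay~\cite{ADKPR} proved that $p_2\le 2n-2$ for $n\ge3$.

We borrow two ideas from this work.
Counting triangles along each side of each pseudocircle goes back to~\cite{SH,FS}, and Lemma~\ref{lem:two} below is a version of the sweeping lemma of~\cite{SH}.
Assigning every bounded edge to a cell, so that only triangles receive three edges, is the method of~\cite{FK}.
For pseudolines, an edge is assigned to the side on which the two pseudolines through its endpoints cross.
This rule is not available for curves that cross twice, and we construct the assignment in a different way.

\paragraph{Outline}
In Section~\ref{sec:corridors} we prove a lemma on chords in a disk and apply it to walks through the cells of an arrangement.
Theorem~\ref{thm:pentagons} is proved in Section~\ref{sec:pentagons}.
Theorem~\ref{thm:disk} and Corollary~\ref{cor:side} are proved in Section~\ref{sec:disk}.
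In Section~\ref{sec:conclusion} we describe what is left of Conjecture~\ref{conj}.

\section{Chords and corridors}\label{sec:corridors}

A \emph{chord} of a closed disk $R$ is a simple arc in $R$ that meets $\partial R$ exactly in its two endpoints.
A \emph{chord system} is a finite set of chords with distinct endpoints such that every two chords meet at most twice, each time in a crossing, and no three have a common point.
The arcs of $\partial R$ between consecutive endpoints count as edges.
A cell of a chord system is \emph{tall} if it is bounded by a cycle of at least four edges, exactly one of which lies on $\partial R$.

\begin{lemma}\label{lem:wall}
Let $x_0,\dots,x_k$, with $k\ge1$, be distinct consecutive endpoints of a chord system.
Suppose that the cell along the boundary edge $x_{h-1}x_h$ is tall for every $h=1,\dots,k$.
Then some chord has no endpoint among $x_0,\dots,x_k$.
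\end{lemma}

\begin{proof}
Identify $\partial R$ with $\mathbb{R}/\mathbb{Z}$, and choose representatives $x_0<\dots<x_k<x_0+1$.
Call the edge of a chord that ends at $x_h$ a \emph{post}.
Each of the $k$ given cells is bounded by its edge on $\partial R$, by two disjoint posts, and by a path of at least one edge, its \emph{roof}.
The roofs concatenate to a walk, which we call the \emph{wall}.
At the top of a post, the wall follows the chord that crosses the post.
It changes from one chord to another exactly at the inner vertices of the roofs.

View each of the cells as a square whose vertical sides are the posts.
For every $x\in[x_0,x_k]\setminus\{x_0,\dots,x_k\}$, this gives a vertical arc $\sigma_x$ from $x$ to the wall.
The interiors of these arcs are pairwise disjoint and meet no chord.
Let $t_1<\dots<t_{r-1}$ be the values of $x$ at which the wall changes its chord, and put $t_0=x_0$ and $t_r=x_k$.
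Let $a_i$ be the chord that the wall follows between $t_{i-1}$ and $t_i$.
Every post that starts in $[t_{i-1},t_i]$ lies on a chord that crosses $a_i$, so $a_i$ has no endpoint in this interval.
Let $(u_i,v_i)\subset\mathbb{R}$ be the maximal open interval that contains $[t_{i-1},t_i]$ and no representative of an endpoint of $a_i$.
We claim that
\begin{equation}\label{eq:span}
\text{for all $i\le j$ there is an $h$ with $i\le h\le j$, $u_h\le u_i$, and $v_h\ge v_j$.}
\end{equation}
For $i=1$ and $j=r$, the chord $a_h$ is then as required.

Suppose that \eqref{eq:span} fails, and take a failing pair $i<j$ with $j-i$ minimal.
Neither $h=i$ nor $h=j$ works, so $v_i<v_j$ and $u_i<u_j$.
Let $h$ be an index that works for the pair $(i+1,j)$.
If $h<j$, then an index that works for $(i,h)$ also works for $(i,j)$.
Hence $h=j$, and $u_j\le u_{i+1}<t_i$.
Symmetrically, $v_i>t_{j-1}$.
Altogether,
\[
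u_i<u_j<t_i\le t_{j-1}<v_i<v_j .
\]
Put $a=a_i$ and $b=a_j$.
These chords are distinct, since $u_j\in(u_i,v_i)$.
The boundary arc $J=(u_j,v_i)$ starts at an endpoint of $b$, ends at an endpoint of $a$, and contains no other endpoint of $a$ or $b$.

Let $\Omega$ be the cell of the system $\{a,b\}$ along $J$.
It has exactly one edge on $a$ and one edge on $b$.
This is clear if $a$ and $b$ cross at most once.
If they cross twice, then the first and the last piece of $b$ are disjoint arcs in the part of $R\setminus a$ that contains $J$.
Therefore, the first crossing along $b$ from $u_j$ is also the first crossing along $a$ from $v_i$, and $\Omega$ is a triangle.
In every case, the boundary of $\Omega$ passes through $J$, the edge on $a$, and the edge on $b$, in this cyclic order.

Take $x$ slightly smaller than $t_i$ and $y$ slightly larger than $t_{j-1}$.
Then $x<y$ both lie in $J$.
The arc $\sigma_x$ runs in $\Omega$ from $x$ to $a$, and $\sigma_y$ runs in $\Omega$ from $y$ to $b$.
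Their endpoints alternate on the boundary of $\Omega$, so they intersect, a contradiction.
\end{proof}

If the union of the chords is connected, then every cell is bounded by a cycle and has at most one edge on $\partial R$.
Indeed, an arc through the cell joining two such edges would disconnect the union.

\begin{lemma}\label{lem:two}
A connected chord system with at least two chords has at least two triangular cells with an edge on $\partial R$.
\end{lemma}

\begin{proof}
Every chord is crossed, so no cell along $\partial R$ is a digon.
If all of these cells but at most one were tall, Lemma~\ref{lem:wall} would apply to the sequence of all endpoints and give a chord without endpoints.
\end{proof}

\begin{definition}
A \emph{corridor} is a sequence $C_0,e_1,C_1,\dots,e_k,C_k$, with $k\ge1$, in which $e_i$ is an edge between the cells $C_{i-1}$ and $C_i$, and consecutive edges $e_i$ and $e_{i+1}$ have no common vertex.
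\end{definition}

\begin{lemma}\label{lem:corridor}
The cells of a corridor in an arrangement are pairwise distinct.
\end{lemma}

\begin{proof}
Otherwise, there is a corridor with $C_0=C_k$ in which $C_1,\dots,C_k$ are distinct.
Note that $k\ge2$.
Draw a simple closed curve $\gamma$ through these cells that crosses exactly the edges $e_1,\dots,e_k$, once each.
Since the pseudocircles pairwise intersect, one of the two disks bounded by $\gamma$ contains no entire pseudocircle.
The arcs of pseudocircles in this disk form a chord system with $k$ endpoints.
The parts of $C_1,\dots,C_{k-1}$ in the disk are tall cells.
Again, Lemma~\ref{lem:wall} gives a chord without endpoints.
\end{proof}

\section{Triangles, digons, and pentagons}\label{sec:pentagons}

Throughout this section, $\A$ is an arrangement of $n\ge3$ pseudocircles.
We count the triangles in two ways, along the pseudocircles and by curvature.
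Digons weaken the first count but strengthen the second.

Let $H$ be a side of a pseudocircle $a$.
Every other pseudocircle meets $H$ in a chord.
A chord is \emph{free} if no other chord crosses it, that is, if it is a single edge of $\A$.
The side $H$ is \emph{bare} if all its chords are free.
Let $\kappa$ be the number of bare sides in $\A$.

\begin{definition}
Let $H$ be a side of $a$ that is not bare.
A free chord $e$ splits $H$ into two disks.
If one of them has no vertex in its interior, we call it a \emph{pocket of $a$} with \emph{mouth} $e$.
A cell is \emph{plain} if it lies in no pocket and in no bare side.
\end{definition}

The edges of a cell in a pocket or bare side of $a$ lie alternately on $a$ and on distinct other pseudocircles.
We record four consequences.
\begin{enumerate}
\item[(P1)] Every cell with an odd number of edges is plain.
\item[(P2)] A pocket contains a digon, cut off by an innermost chord.
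If the pocket has $N$ cells, then it has $N-1$ chords besides its mouth.
The lengths of its cells thus add up to $4N-2$, and its total curvature is $2$.
In the same way, a bare side has total curvature $4$.
\item[(P3)] A digon bounded by $a$ and $b$ lies in exactly one maximal pocket or bare side of $a$, in exactly one of $b$, and in no others.
Any other non-plain cell lies in exactly one maximal pocket or bare side, since $a$ is the only pseudocircle that occurs more than once on its boundary.
\item[(P4)] The cell $C$ outside the mouth $e$ of a maximal pocket of $a$ is plain.
Indeed, $C$ lies in a side of $a$ that is not bare, and by maximality it lies in no pocket of $a$.
In particular, it is not a digon.
So the two neighbors of $e$ on its boundary are distinct edges of $a$, and $C$ lies in no pocket or bare side of another pseudocircle.
\end{enumerate}

Let $C$ be a plain cell.
Let $j(C)$ be the number of its edges that are mouths.
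The corresponding pockets are maximal, and we say that they are \emph{attached} to $C$.
Let $d(C)$ be the sum, over these pockets, of their numbers of digons.
By (P2), we have $d(C)\ge j(C)$.

No two mouths are consecutive on the boundary of $C$, as they would join the same two crossings and $C$ would be a digon.
Delete each mouth from the boundary of $C$ and merge its two neighbors, which lie on the same pseudocircle.
What remains is a cyclic sequence of
\[
s(C)=|C|-2j(C)
\]
\emph{flanks}, where consecutive flanks lie on different pseudocircles.

\begin{lemma}\label{lem:flanks}
Every plain cell $C$ has $s(C)\ge2$. If $s(C)=2$, then $d(C)\ge2$.
\end{lemma}

\begin{proof}
If $s(C)=0$, then $C$ and its attached pockets fill a side of a pseudocircle, and this side is bare.
If $s(C)=1$, then a pseudocircle crosses itself.
Both are impossible.
Let $s(C)=2$, with flanks on $a$ and $b$.
If the flank on $b$ were a single edge, then $C$ and its attached pockets would fill a disk without interior vertices that is cut off from a side of $a$ by this edge.
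Then $C$ would not be plain.
By symmetry, each of the two flanks is interrupted by a mouth.
\end{proof}

We call a plain cell with $s(C)=3$ and $j(C)\ge1$ a \emph{dented triangle}.
Let $B$ be the number of dented triangles.

\begin{proposition}\label{prop:sides}
We have $3p_3+B\ge 4n-2\kappa$.
\end{proposition}

\begin{proof}
Say that a plain cell with three flanks is \emph{based on} $a$ if one flank lies on $a$ and the other two are single edges.
A triangle is based on three pseudocircles, and a dented triangle on at most one.
There are $2n-\kappa$ sides that are not bare.
Thus, it suffices to find two cells based on $a$ in every such side $H$ of $a$.

Let $\Gamma$ be a connected component of the union of the chords of $H$ that contains a crossing.
A \emph{corner} of $\Gamma$ is a triangular cell of the chord system $\Gamma$ with an edge on $a$.
By Lemma~\ref{lem:two}, there are two corners of $\Gamma$, and their interiors are disjoint.
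We show that every corner $T$ contains a cell based on $a$.

Suppose that $T$ contains another component $\Gamma'$ with a crossing.
Then $H\setminus T$ lies in a single cell of $\Gamma'$, so one of the corners of $\Gamma'$ lies in $T$.
Passing to this corner and repeating, we may assume that all chords inside $T$ are free.
Each of them cuts off a pocket within $T$.
The two boundary arcs of $T$ that do not lie on $a$ are uncrossed, so they are edges of $\A$.
Let $C\subseteq T$ be the cell of $\A$ at their common vertex.
Its remaining edges are alternately edges of $a$ and mouths, beginning and ending on $a$.
Hence $|C|$ is odd, $C$ is plain, and $C$ is based on $a$.
\end{proof}

Let $B_1$ be the number of dented triangles $C$ with $d(C)=1$.
Let $Q$ be the sum of $d(C)$ over all plain cells with $s(C)\ge4$.
A cell counted by $B_1$ has exactly one mouth, so it is a pentagon.
Therefore, the next proposition implies Theorem~\ref{thm:pentagons}.

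\begin{proposition}\label{prop:refined}
We have $4p_3\ge 4n-4-B_1+Q$.
\end{proposition}

\begin{proof}
Add up the curvatures of all plain cells, maximal pockets, and bare sides.
By (P3), this counts every digon twice and every other cell once.
By (P2), a plain cell $C$ and its attached pockets contribute $4-|C|+2j(C)=4-s(C)$.
With (P4) and~\eqref{eq:euler}, we obtain
\[
8+2p_2=4\kappa+\sum_{C\text{ plain}}\bigl(4-s(C)\bigr).
\]
Let $L$ be the number of plain cells with $s(C)=2$.
Lemma~\ref{lem:flanks} gives
\begin{equation}\label{eq:curv}
p_3\ \ge\ 8+2p_2-B-2L-4\kappa .
\end{equation}

Since $n\ge3$, no pseudocircle has two bare sides.
The intersection of two bare sides is bounded by two free chords, so it is a digon.
Hence, every bare side contains at least $\kappa-1$ digons.
Counting the digons by (P3) and using Lemma~\ref{lem:flanks} again, we get
\begin{equation}\label{eq:digons}
2p_2\ \ge\ \kappa(\kappa-1)+2L+(2B-B_1)+Q .
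\end{equation}
Adding Proposition~\ref{prop:sides} to~\eqref{eq:curv} and inserting~\eqref{eq:digons} yields
\begin{align*}
4p_3 &\ \ge\ 4n+8+2p_2-2B-2L-6\kappa\\
&\ \ge\ 4n-4+(\kappa-3)(\kappa-4)-B_1+Q .
\end{align*}
As $\kappa$ is an integer, $(\kappa-3)(\kappa-4)\ge0$.
\end{proof}

\section{Triangles outside a disk}\label{sec:disk}

Let $D$ be a disk that opens $\A$ and meets $m\ge2$ pseudocircles, and let $H$ be the closure of its complement.
The pseudocircles meet $H$ in $m$ chords and $n-m$ closed curves, which we call \emph{pieces}.
Every two pieces cross, so their union is connected.
As before, the pieces cut $H$ into cells that are bounded by cycles and have at most one edge on $\partial D$.

A cell of $H$ is \emph{outer} if it has an edge on $\partial D$, and \emph{inner} otherwise.
An edge is \emph{inner} if it has no endpoint on $\partial D$.
Inner cells and inner edges are cells and edges of $\A$, and all edges of an inner cell are inner.

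\begin{lemma}\label{lem:outer}
There is no corridor $C_0,e_1,\dots,e_k,C_k$ in $H$ such that $C_0$ and $C_k$ are outer, all other cells are inner, and all $e_i$ are inner.
\end{lemma}

\begin{proof}
Suppose there is one.
Replacing $C_0$ and $C_k$ by the cells of $\A$ that contain them gives a corridor of $\A$.
So $C_0,\dots,C_k$ are distinct by Lemma~\ref{lem:corridor}.
Draw a simple arc $\gamma$ through these cells that starts on the boundary edge of $C_0$, crosses $e_1,\dots,e_k$, and ends on the boundary edge of $C_k$.
It splits $H$ into two disks.
We show that each of them contains a piece that misses $\gamma$.
This is a contradiction, since every two pieces cross.

Let $R$ be one of the two disks.
If $R$ contains a closed piece, we are done.
Otherwise, let $\lambda=R\cap\partial D$.
Attach a thin collar to $R$ along $\lambda$, and prolong the arcs that end on $\lambda$ through the collar without new crossings.
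In the enlarged disk, these arcs, the remaining arcs of pieces in $R$, and $\lambda$ itself form a chord system.
Its cells along $\gamma$ are the parts of $C_0,\dots,C_k$ in $R$.
They are tall; for $C_0$ and $C_k$ this holds because $e_1$ and $e_k$ have no endpoint on $\partial D$.
By Lemma~\ref{lem:wall}, some chord has no endpoint on $\gamma$.
This chord comes from a piece that lies in $R$ and has both endpoints on $\lambda$.
\end{proof}

\begin{proposition}\label{prop:assignment}
Every inner edge can be assigned to an incident inner cell in such a way that any two edges assigned to the same cell have a common vertex.
\end{proposition}

\begin{proof}
The conditions form an instance of 2-satisfiability, and we use the usual propagation argument~\cite{EIS}.
An \emph{arrow} $\alpha=(e,C)$ consists of an inner edge $e$ and one of its two cells $C$, the \emph{head} of $\alpha$.
The other arrow of $e$ is denoted by $\bar\alpha$.
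An arrow $(e,C)$ \emph{forces} $(e',C')$ if $C$ is inner, $e'$ is an edge of $C$ that shares no vertex with $e$, and $C'\ne C$.
We write $\alpha\to\beta$ if $\beta$ is reached from $\alpha$ by zero or more forcing steps.
A sequence of forcing steps traces a corridor.
Moreover, $\alpha\to\beta$ implies $\bar\beta\to\bar\alpha$.

Call a set of arrows \emph{good} if it is closed under forcing, contains no arrow with an outer head, and contains at most one arrow of each edge.
Let $S_0$ be the set of all arrows reached from some $\alpha$ such that $\bar\alpha$ has an outer head.
By Lemma~\ref{lem:outer}, no arrow in $S_0$ has an outer head.
If $\alpha\to\beta$ and $\alpha'\to\bar\beta$ for two such starting arrows, then $\alpha\to\bar\alpha'$, and $\bar\alpha'$ has an outer head.
Hence, $S_0$ is good.

Let $S\supseteq S_0$ be good, and suppose that it contains neither $\alpha$ nor $\bar\alpha$.
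Then both arrows have inner heads.
We claim that $S\cup\{\beta:\alpha\to\beta\}$ is good.
Let $\alpha\to\beta$.
If $\bar\beta\in S$, then $\bar\alpha\in S$, which is false.
In particular, $\bar\beta\notin S_0$, so the head of $\beta$ is inner.
Finally, if also $\alpha\to\bar\beta$, then $\alpha\to\bar\alpha$.
This gives a corridor that starts and ends in the head of $\bar\alpha$, contrary to Lemma~\ref{lem:corridor}.

Repeating this step, we obtain a good set with exactly one arrow of every inner edge.
Assign each edge to the head of its arrow.
If two edges without a common vertex had the same head, then the arrow of the first would force the opposite arrow of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Let $V$ be the number of crossings in $H$.
The pieces consist of $2V+m$ edges.
Every chord is crossed, so exactly $2m$ of these edges have an endpoint on $\partial D$, and $2V-m$ are inner.
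By Euler's formula, $H$ has $V+m+1$ cells.
Exactly $2m$ of them are outer, so $V-m+1$ are inner.

Let $t$ be the number of inner triangles.
In the assignment of Proposition~\ref{prop:assignment}, a triangle receives at most three edges, and every other cell receives at most two.
Thus,
\[
2V-m\ \le\ 2(V-m+1)+t ,
\]
that is, $t\ge m-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:side}]
Let $H$ be the given side of $a$.
The other side of $a$ opens $\A\setminus\{a\}$ and meets all of its $n-1$ pseudocircles.
By Theorem~\ref{thm:disk}, the side $H$ contains $n-3$ triangles that are disjoint from $a$.
By Lemma~\ref{lem:two}, it contains two more with an edge on $a$.

For tightness, we use the familiar operation of doubling a pseudocircle; compare~\cite{FS,FRS}.
Start with the boundaries $a,b,c$ of three disks that pairwise overlap slightly.
There are two triangles, and both crossings of $b$ and $c$ lie in the outer side $H$ of $a$.

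In each step, choose a triangle in $H$ and one of its edges $e$ that lies on a pseudocircle $x\ne a$.
Add a pseudocircle $x'$ that runs closely parallel to $x$ and crosses it twice in the middle of $e$.
The new cells between $x$ and $x'$ are one digon, two triangles next to it, and quadrilaterals.
The two old cells at $e$ gain two edges each, and all other old cells keep their lengths.
Hence, $p_3$ grows by at most one.
All crossings that do not lie on $a$ are still in $H$.
So the resulting arrangement of $n$ pseudocircles satisfies the hypothesis and has exactly $n-1$ triangles.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Conjecture~\ref{conj} remains open, but the two theorems restrict a counterexample in different ways.

By Proposition~\ref{prop:refined}, a counterexample satisfies $B_1\ge Q+4$.
Every digon lies in two maximal pockets or bare sides.
A pentagon counted by $B_1$ therefore does no harm if the second pocket containing its digon is attached to a cell with at least four flanks.
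The worst case for our count is a digon whose two pockets are both attached to such pentagons.
We do not know how to compensate for these digons.

By Theorem~\ref{thm:disk}, a counterexample cannot be opened by a disk that meets all pseudocircles and at least one triangle.
We do not know whether such a disk must exist when there are few triangles.
A weaker statement would already help: if every arrangement can be opened by a disk that meets $cn$ pseudocircles, for some constant $c>2/3$, then Theorem~\ref{thm:disk} improves the general lower bound for large $n$.

\end{document}
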